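\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{a4wide}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\conf}[1]{\mathscr{C}(#1)}
\newcommand{\pconf}[1]{\mathscr{C}^+(#1)}
\newcommand{\Sy}{\mathscr{S}}
\newcommand{\x}{\mathsf{x}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\rr}{\mathsf{r}}
\newcommand{\rep}[1]{\underline{#1}}
\newcommand{\coll}{{\textstyle\int}}
\newcommand{\wit}{\mathsf{wit}}
\newcommand{\wint}{\mathsf{int}}
\newcommand{\mass}{\mathsf{mass}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Aug}{\mathsf{Aug}}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\NN}{\mathbf{N}}
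\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\Nb}{\overline{\mathbb{N}}}
\newcommand{\Rb}{\overline{\mathbb{R}}_+}
\newcommand{\done}{\checkmark}
\newcommand{\id}{\mathrm{id}}

\begin{document}
\title{Counting up to Symmetry in the Presence of Deadlocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Clairambault proved that counting the witnesses of a strategy in thin concurrent
games is compatible with composition, if the games are representable and the
strategies do not deadlock. We remove both hypotheses. We construct a functor from
all thin concurrent games and all strategies to relations weighted by
$\mathbb{N}\cup\{+\infty\}$, from which the witness count and Clairambault's theorem
are recovered.

This requires splitting each point of the web into finitely many, and we study how
many are needed. For a composition formula the exact answer, on every game, is the
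number of \emph{schedules} up to symmetry. On strategies with finite counts, schedules
also carry a functor with coefficients in $\mathbb{Z}$. Its signs cannot be avoided.
On a game with $n$ moves per player and $2^{O(n\log n)}$ schedules, every functor with
non-negative real coefficients that counts witnesses needs $2^{(1-o(1))n^2}$ points,
which matches our first construction.
\end{abstract}

\section{Introduction}

A strategy in \emph{thin concurrent games} \cite{cg2} records the executions of a
program, their causal structure, and the symmetries between copies of a resource. A
morphism in a \emph{weighted relational model} \cite{LMMP} is only a matrix, indexed
by sets called \emph{webs}. Clairambault \cite{count} showed how to pass from the
former to the latter. He takes as web the symmetry classes of configurations, and
sends a strategy $\sigma$ to the matrix $\coll\sigma$ counting its \emph{positive
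witnesses}. His main theorem is that for $\sigma:A\to B$ and $\tau:B\to C$,
\begin{equation}\label{eq:old}
(\coll(\tau\odot\sigma))_{\x_A,\x_C}
=\sum_{\x_B}(\coll\sigma)_{\x_A,\x_B}\cdot(\coll\tau)_{\x_B,\x_C}
\end{equation}
holds in $\Nb=\mathbb{N}\cup\{+\infty\}$, under two hypotheses: $B$ is
\emph{representable}, and $\sigma$ and $\tau$ \emph{do not deadlock}.

Clairambault and Paquet \cite{CP} extended this to an interpretation-preserving
functor, and Clairambault and Forest \cite{CF} carried out the count for thin spans of
groupoids, which have no causal order. Deadlocks remain an obstacle, as they have been
since \cite{timeless}. The collapse to distributors of Clairambault, Olimpieri and
Paquet \cite{COP} is only oplax on general strategies. There, and in the recent link
with ordered spans \cite{logical}, composition is preserved once deadlocks are excluded
by \emph{visibility}. Yet deadlocks are an ordinary feature of strategies for shared
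state.

In this paper we count the witnesses of arbitrary strategies on arbitrary thin
concurrent games. Equation \eqref{eq:old} then fails, and no change of coefficients on
the same web repairs it. We split each symmetry class into finitely many points, its
\emph{augmentations}, which are the causal orders that a strategy may put on it. Our
main result, Theorem~\ref{th:N}, is that this yields a functor $\NN$ to $\Nb$-weighted
relations, with no hypothesis on games or strategies. The matrix $\coll\sigma$ is a
linear function of $\NN(\sigma)$, and \eqref{eq:old} follows as a special case. The
delicate point is that the coefficients are integers. For this, representability is
replaced with a divisibility property of certain subgroups of symmetries.

We then look for the smallest possible web. A \emph{schedule} is, in effect, a play up
to permutation of consecutive moves by the same player. For all strategies, the left
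hand side of \eqref{eq:old} is a sum of products in $\Nb$ indexed by the schedules of
$B$ (Theorem~\ref{th:sched}). When the counts are finite there is also a functor $\ZZ$
on schedules, with coefficients in $\mathbb{Z}$ (Theorem~\ref{th:Z}). On no game can
fewer points be used (Theorem~\ref{th:rank}). Finally, functors with non-negative
coefficients must be much larger: on a natural family of games, they need
asymptotically the same exponent as $\NN$ (Theorem~\ref{th:pos}).

Several of our tools come from earlier work. We count with groupoid cardinality
\cite{BHW}; the relation between positive witnesses and orders of symmetry groups is
studied in \cite{CP,CF}. Weighted sums of augmentations are composed in \cite{BCV}, in
a setting without deadlocks, and a qualitative functor from causal strategies to sets
of plays is given in \cite{CC}. Our eager schedules are a polarized version of the
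Foata normal form \cite{CartierFoata}. The four-term identity behind $\ZZ$ is a form
of F\'eray's cyclic inclusion-exclusion \cite{Feray}, and a similar reduction to nested
families of sets occurs in rank bounds for two-way automata \cite{PO}.

\paragraph{Outline.}
Section~\ref{sec:prelim} lists the facts on thin concurrent games that we use.
Section~\ref{sec:towards} rewrites the witness count with groupoids and shows the
obstacle caused by deadlocks. Section~\ref{sec:aug} develops augmentations and
schedules, and Section~\ref{sec:collapse} proves the three composition theorems. The
lower bounds are in Section~\ref{sec:epilogue}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notations and terminology}

Games are the thin concurrent games (\emph{tcgs}) of \cite{cg2}, and strategies are its
$\sim$-strategies. As there, event structures have a general consistency predicate, and
$\conf{A}$ is the set of finite configurations.

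A tcg $A$ has three families of bijections between configurations: the symmetries
$\cong_A$, and among them the positive ones $\cong^+_A$ and the negative ones
$\cong^-_A$. Each family is a groupoid of polarity-preserving order-isomorphisms.
Within each family, a bijection restricts to any smaller configuration and extends to
any larger one. A symmetry that is both positive and negative is an identity. Write
$\subseteq^+$ and $\subseteq^-$ for inclusions adding only positive, respectively
negative, events. If $\theta\subseteq^+\theta'$ are symmetries and $\theta$ is positive
then so is $\theta'$, and dually.

A strategy $\sigma:S\to A$ is a map of event structures with symmetry which is:
\begin{itemize}
\item \emph{courteous}: an immediate causal link of $S$ with positive source or
negative target is sent to an immediate causal link of $A$;
\item \emph{receptive}: if $\sigma s\subseteq^-y\in\conf{A}$, then the configuration
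$s$ has a unique extension with image $y$, and the same holds for symmetries;
\item \emph{thin}: a symmetry of $S$ that extends an identity by positive events is an
identity.
\end{itemize}
We shall use the following, which are Lemmas 3.19, B.4 and 3.28 of \cite{cg2}.

\begin{lemma}\label{lem:cg2}
Consider a strategy $\sigma:S\to A$.
\begin{enumerate}
\item Every symmetry of $A$ is $\theta_+\theta_-$ with $\theta_+$ positive and
$\theta_-$ negative.
\item For $s\in\conf{S}$ and $\theta_-:\sigma s\cong^-_Ay$, there is
$\varphi:s\cong_Ss'$ such that $\sigma\varphi=\omega_+\theta_-$ with $\omega_+$
positive.
\item If $\varphi:s\cong_Ss'$ and $\sigma\varphi$ is positive, then $\varphi$ is an
identity.
\end{enumerate}
\end{lemma}

From now on, $\sigma:A\to B$ and $\tau:B\to C$ denote strategies
$S\to A^\perp\parallel B$ and $T\to B^\perp\parallel C$. We write
$\sigma s=s_A\parallel s_B$ and $\sigma\varphi=\varphi_A\parallel\varphi_B$. For a
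fixed $s$ we identify its events with their images, so that its causal order $<_s$ is
an order on $s_A\parallel s_B$ containing that of the game. A configuration is
\emph{$+$-covered} if its maximal events are positive. These form a groupoid
$\pconf{S}$, with the symmetries as morphisms. A \emph{weak isomorphism} of strategies
is an isomorphism of event structures with symmetry that commutes, up to symmetry, with
the maps to the game.

Each symmetry class $\x$ of configurations of a game has a fixed representative
$\rep{\x}$, chosen arbitrarily. We write $\Sy(\x)$, $\Sy_+(\x)$ and $\Sy_-(\x)$ for the
groups of all, positive and negative endosymmetries of $\rep{\x}$, and set
\[
i_+(\x)=|\Sy(\x)|/|\Sy_+(\x)|\,,\qquad i_-(\x)=|\Sy(\x)|/|\Sy_-(\x)|\,.
\]
In \cite{count}, $\rep{\x}$ is called \emph{canonical} if each element of $\Sy(\x)$ is
uniquely $\theta_+\theta_-$ with $\theta_\pm\in\Sy_\pm(\x)$. A game is
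\emph{representable} if all its classes have canonical representatives.

\subsection{Interaction and composition}

All our orders are strict. We call relations \emph{compatible} if their union is
acyclic, and apply this word to configurations of strategies through their causal
orders. We recall the standard description of composition and copycat
\cite{cg2,CP,COP}.

\begin{proposition}\label{prop:comp}
The elements $t\odot s$ of $\pconf{T\odot S}$ correspond bijectively to the compatible
pairs $s\in\pconf{S}$, $t\in\pconf{T}$ with $s_B=t_B$. The image of $t\odot s$ is
$s_A\parallel t_C$, and its order is the restriction of the transitive closure of
${<_s}\cup{<_t}$. The symmetries $t\odot s\cong t'\odot s'$ correspond to the pairs
$\varphi:s\cong_Ss'$, $\psi:t\cong_Tt'$ with $\varphi_B=\psi_B$, and have image
$\varphi_A\parallel\psi_C$.

The $+$-covered configurations of copycat on $A$ are the $x\parallel x$ for
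$x\in\conf{A}$, with symmetries $\theta\parallel\theta$. Their order is generated by
that of the game and by a link from the negative to the positive copy of each event.
\end{proposition}

It is easier to count pairs that match only up to symmetry. Let $\mathcal{I}$ be the
groupoid of triples $(s,\theta,t)$ with $s\in\pconf{S}$, $t\in\pconf{T}$ and
$\theta:s_B\cong_Bt_B$, such that $s$ and $t$ are compatible when glued along $\theta$.
Its morphisms to $(s',\theta',t')$ are the pairs of symmetries $(\varphi,\psi)$ with
$\theta'\varphi_B=\psi_B\theta$. The next lemma is a form of the bipullback property
\cite[Lemma 3.23]{cg2}.

\begin{lemma}\label{lem:sync}
The functor $t\odot s\mapsto(s,\id,t)$ is an equivalence
$\pconf{T\odot S}\simeq\mathcal{I}$.
\end{lemma}
\begin{proof}
It is full and faithful by Proposition~\ref{prop:comp}. Given $(s,\theta,t)$, we need
symmetries $\varphi,\psi$ with domains $s,t$ and $\varphi_B=\psi_B\theta$. We build
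them event by event, along a linear extension of the glued order. At an event of $A$ or
$C$, extend $\varphi$ or $\psi$ in any way. An event of $B$ is positive for one
strategy. Extend the symmetry of that strategy in any way; by receptivity, the other
symmetry has an extension that maintains the equation.
\end{proof}

We also need to know that hiding events does not affect cycles.

\begin{lemma}\label{lem:glue}
Let $R$ be an acyclic relation on a set $X$ and $R'$ a relation on a set $Y$. Let $R_0$
be the restriction to $X\cap Y$ of the transitive closure of $R$. Then $R\cup R'$ is
acyclic iff $R_0\cup R'$ is, and their transitive closures agree on $Y$.
\end{lemma}
\begin{proof}
Any cycle of $R\cup R'$ uses a step of $R'$, so meets $Y$. In a path with ends in $Y$,
each maximal run of $R$-steps contracts to an $R_0$-step. Conversely each $R_0$-step
expands to a run of $R$-steps.
\end{proof}

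\section{Towards a Collapse with Deadlocks}\label{sec:towards}

\subsection{Positive witnesses and groupoids}

The collapse of \cite{count} is
$(\coll\sigma)_{\x_A,\x_B}=|\wit^+_\sigma(\x_A,\x_B)|$, where
\[
\wit^+_\sigma(\x_A,\x_B)=\{s\in\pconf{S}\mid s_A\cong^-_A\rep{\x}_A\ \&\
s_B\cong^+_B\rep{\x}_B\}\,.
\]
For a composite, $\wint^+(\x_A,\x_B,\x_C)$ denotes the set of those
$t\odot s\in\wit^+_{\tau\odot\sigma}(\x_A,\x_C)$ with $s_B\in\x_B$.

For a groupoid $\mathcal{X}$ with finite automorphism groups, set
\[
\mass(\mathcal{X})=\sum_{[x]}\frac{1}{|\Aut(x)|}\ \in\ \Rb=[0,+\infty]\,,
\]
where $[x]$ ranges over connected components. This is invariant under equivalence. We
take $0\cdot\infty=0$. The following rules are standard \cite{BHW}.

\begin{lemma}\label{lem:mass}
\emph{(1)} For $G$ a functor from $\mathcal{X}$ to finite sets, the groupoid of pairs
$(x,g)$ with $g\in G(x)$ has mass $\sum_{[x]}|G(x)|/|\Aut(x)|$.

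\emph{(2)} For functors $f:\mathcal{X}\to\mathcal{B}$ and
$g:\mathcal{Y}\to\mathcal{B}$, the groupoid $\mathcal{X}\times_{\mathcal{B}}\mathcal{Y}$
of triples $(x,\theta:fx\to gy,y)$ has mass
$\sum_{[b]}|\Aut(b)|\,\mass(\mathcal{X}_b)\,\mass(\mathcal{Y}_b)$. Here $\mathcal{X}_b$
and $\mathcal{Y}_b$ are the inverse images of the component $[b]$.
\end{lemma}
\begin{proof}
(1) is the orbit-stabilizer formula for the action of $\Aut(x)$ on $G(x)$. For (2),
apply (1) to $\mathcal{X}\times\mathcal{Y}$ and $G(x,y)=\mathcal{B}(fx,gy)$.
\end{proof}

Positive witnesses compute a mass, whether or not the representatives are canonical.

\begin{lemma}\label{lem:wit}
Let $\mathcal{X}$ be a union of components of $\pconf{S}$ lying over $(\x_A,\x_B)$.
Then
\[
|\mathcal{X}\cap\wit^+_\sigma(\x_A,\x_B)|=i_-(\x_A)\,i_+(\x_B)\,\mass(\mathcal{X})\,.
\]
\end{lemma}
\begin{proof}
Consider the pairs $(s,\theta)$ with $s\in\mathcal{X}$ and
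$\theta:\sigma s\cong\rep{\x}_A\parallel\rep{\x}_B$. They form a groupoid without
non-trivial automorphisms. By Lemma~\ref{lem:mass}(1), its number of components is
$|\Sy(\x_A)|\,|\Sy(\x_B)|\,\mass(\mathcal{X})$.

Each component contains a pair with $\theta$ positive in $A^\perp\parallel B$. Indeed,
factor $\theta=\theta_+\theta_-$ and take $\varphi$ as in Lemma~\ref{lem:cg2}(2); then
$\theta(\sigma\varphi)^{-1}=\theta_+\omega_+^{-1}$. This pair is unique by
Lemma~\ref{lem:cg2}(3). Its configuration is a positive witness, and each positive
witness in $\mathcal{X}$ occurs in exactly $|\Sy_-(\x_A)|\,|\Sy_+(\x_B)|$ such pairs.
\end{proof}

Write $\mathcal{I}(\x_A,\x_B,\x_C)$ for the part of $\mathcal{I}$ over three given
classes. With Lemma~\ref{lem:sync}, we get
\begin{equation}\label{eq:int}
|\wint^+(\x_A,\x_B,\x_C)|=i_-(\x_A)\,i_+(\x_C)\,\mass(\mathcal{I}(\x_A,\x_B,\x_C))\,.
\end{equation}

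\subsection{Why the web must change}

Let $\done$ be the game with one positive move, also written $\done$. For a strategy
$\nu:\done^\perp\to\done$, we write $\#\nu=(\coll\nu)_{\{\done\},\{\done\}}$.

\begin{example}\label{ex:dead}
Let $B$ have two concurrent moves $\ominus$ and $\oplus$. The strategies
$\sigma_0,\sigma_1:\done^\perp\to B$ both play $\done$ after $\ominus$. The first plays
$\oplus$ at once, while the second waits for $\ominus$. Dually,
$\tau_0,\tau_1:B\to\done$ play $\done$ after $\oplus$; the first plays $\ominus$ at once
and the second waits for $\oplus$.

A witness containing both moves $\done$ must pass through $\{\ominus,\oplus\}$. The
right hand side of \eqref{eq:old} is $1$ for all four pairs, whereas
\[
\bigl(\#(\tau_l\odot\sigma_k)\bigr)_{k,l}=\begin{pmatrix}1&1\\1&0\end{pmatrix}.
\]
This matrix has rank two. So the contribution of $\{\ominus,\oplus\}$ is not a function
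of $\sigma$ times a function of $\tau$, and this configuration needs two points of the
web.
\end{example}

Refining the web raises a second problem. By Lemma~\ref{lem:mass}(2), a point with
symmetry group $G$ contributes a factor $|G|$. This factor must be shared between
$\sigma$ and $\tau$ so as to make both coefficients integers. Canonicity does that
through $|\Sy(\x)|=|\Sy_-(\x)|\,|\Sy_+(\x)|$. But the group of a refined point is a
subgroup of $\Sy(\x)$ that need not split in this way, even if the game is
representable.

\section{Augmentations and schedules}\label{sec:aug}

\subsection{Augmentations}

In the sequel, $a,a'$ range over negative events and $b,b'$ over positive events.

\begin{definition}
An \textbf{augmentation} of $A$ on $x\in\conf{A}$ is an order $p$ on $x$, also written
$<_p$, generated by the order of $A$ together with some pairs $(a,b)$.
\end{definition}

An augmentation on $x$ is determined by $R(p)=\{(a,b)\mid a<_pb\}$. A symmetry
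$\theta:x\cong_Ay$ transports $p$ to an augmentation $\theta p$ on $y$. So augmentations
form a groupoid; we write $\Sy(p)$ for the group of endosymmetries of $x$ preserving
$p$. The set of components is $\Aug(A)$, ranged over by $\pp,\qq,\rr$. Those over a
given class $\x$ form a finite set $\Aug(\x)$. We also write $\x$ for the element of
$\Aug(\x)$ given by the order of the game.

Strategies act on augmentations. Consider $s\in\pconf{S}$ and an augmentation $p$ of
$A$ on $s_A$, compatible with $s$. We call the transitive closure of ${<_p}\cup{<_s}$
the \emph{joint order}, and write $s\cdot p$ for its restriction to $s_B$.

\begin{lemma}
The order $s\cdot p$ is an augmentation of $B$.
\end{lemma}
\begin{proof}
It contains the order of $B$. A covering pair $(e,e')$ of $s\cdot p$ comes from a path
of pairs of $p$ and immediate links of $S$, whose interior lies in $A$. If $e$ is
positive, then by courtesy the first step is a link of $B$, so it is the whole path. If
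$e'$ is negative, the same holds for the last step.
\end{proof}

In particular the restriction $s|_B$ of $<_s$ to $s_B$ is an augmentation of $B$.
Symmetrically, $t|_B$ is an augmentation of $B^\perp$ for $t\in\pconf{T}$. By
Lemma~\ref{lem:glue}, $(s,\theta,t)$ is in $\mathcal{I}$ iff $\theta(s|_B)$ and $t|_B$
are compatible.

\subsection{Thin subgroups}

We now split the number $|\Sy(p)|$ into two factors, without splitting the group.

\begin{definition}
A subgroup $H$ of $\Sy(p)$ is \textbf{thin} if for every $h\in H$, the $<_p$-minimal
elements of the set of events moved by $h$ are negative. We set
\[
m(p)=\operatorname{lcm}\{|H|\mid H\text{ thin}\}\,,\qquad
\overline{m}(p)=|\Sy(p)|/m(p)=\gcd\{[\Sy(p):H]\mid H\text{ thin}\}\,.
\]
\end{definition}

Thinness is preserved by conjugation, so these numbers depend only on the class of $p$.
They generalize the two factors given by canonicity:

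\begin{lemma}\label{lem:compare}
For any class $\x$, $|\Sy_-(\x)|$ divides $m(\x)$, and $m(\pp)$ divides $i_+(\x)$ for
all $\pp\in\Aug(\x)$. In particular, if $\rep{\x}$ is canonical then
$m(\x)=|\Sy_-(\x)|$.
\end{lemma}
\begin{proof}
Let $h\in\Sy(\x)$, and let $e$ be $<_A$-minimal among the events it moves. The
restriction of $h$ to $\{e'\mid e'\leq_Ae\}$ extends an identity by the single event
$e$. So it is a symmetry of the same polarity as $e$, and it is not an identity. Hence
$h$ is not a symmetry of the opposite polarity. It follows that $\Sy_-(\x)$ is thin for
the order of the game.

Now let $H$ be thin for an augmentation $p$ on $\rep{\x}$, and $1\neq h\in H$. A
$<_p$-minimal event $e$ moved by $h$ is negative, and is also $<_A$-minimal among those
moved. For $g\in\Sy(\x)$, the previous observation applied to $g^{-1}hg$ and $g^{-1}e$
gives $g^{-1}hg\notin\Sy_+(\x)$. Thus $H$ acts freely on $\Sy(\x)/\Sy_+(\x)$, and $|H|$
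divides $i_+(\x)$. Finally, canonicity implies $i_+(\x)=|\Sy_-(\x)|$.
\end{proof}

The next proposition takes over the role of representability.

\begin{proposition}\label{prop:div}
Consider $s\in\pconf{S}$, an augmentation $p$ on $s_A$ compatible with $s$, and an
augmentation $q\supseteq s\cdot p$ on $s_B$. If $K$ is a group of endosymmetries of $s$
preserving $p$ and $q$, then $|K|$ divides $\overline{m}(p)\,m(q)$.
\end{proposition}
\begin{proof}
Fix a thin $H\leq\Sy(p)$, and let $K$ act on $\Sy(p)/H$ through $k\mapsto k_A$. Let $L$
be the stabilizer of a coset $gH$. For $k\in L$, $k_A$ lies in the thin subgroup
$gHg^{-1}$.

Let $f$ be minimal, for the joint order, among the events moved by some $k\in L$. Then
$f$ is not positive in $S$, because $k$ fixes its $<_s$-predecessors and $\sigma$ is
thin. Nor is $f$ a positive event of $A$, because $k_A$ fixes its $<_p$-predecessors and
$gHg^{-1}$ is thin. So $f$ is a negative event of $B$.

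It follows that $k\mapsto k_B$ embeds $L$ in $\Sy(q)$. The image is thin. Indeed, let
$e$ be $<_q$-minimal among the events moved by $k_B$, and take $f$ as above, below or
equal to $e$ in the joint order. As $q\supseteq s\cdot p$ we have $f\leq_qe$, so $e=f$
is negative. Therefore $|L|$ divides $m(q)$.

The orbit $O$ of $gH$ has $|K|/|L|$ elements, so $|K|$ divides $|O|\,m(q)$. Summing over
orbits, $|K|$ divides $[\Sy(p):H]\,m(q)$. We conclude by taking the gcd over $H$.
\end{proof}

\subsection{Schedules}

\begin{definition}
A \textbf{crossing} in an augmentation $p$ is a tuple $(a,b,a',b')$ with $a<_pb$,
$a'<_pb'$, $a\not<_pb'$ and $a'\not<_pb$. A \textbf{schedule} is an augmentation without
crossings.
\end{definition}

We write $\Sch(A)\subseteq\Aug(A)$ and $\Sch(\x)\subseteq\Aug(\x)$ for the classes of
schedules. A schedule describes an exchange in which the players take turns, each
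playing a set of moves. To make this precise, call $\ell:x\to\mathbb{N}$ a \emph{level
function} if it is weakly increasing for the order of the game, even on negative events,
odd on positive events, and takes the value $j-1$ whenever it takes a value $j\geq2$.

\begin{lemma}\label{lem:level}
Schedules $q$ on $x$ correspond bijectively to level functions $\ell$, through
$R(q)=\{(a,b)\mid\ell(a)<\ell(b)\}$.
\end{lemma}
\begin{proof}
Given $\ell$, add these pairs to the order of the game. As $\ell$ increases weakly along
the order of the game and strictly along the added pairs, they generate an augmentation,
and by parity it has the stated $R(q)$. A crossing would give
$\ell(a)<\ell(b)<\ell(a')<\ell(b')<\ell(a)$.

The set $R(q)$ determines $\ell$. It compares the levels of events of opposite
polarities. Two events of the same polarity have different levels iff an event of the
other polarity has a level in between. Finally the values form an interval, which starts
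at $0$ or $1$ according to the polarity of the lowest events.

Conversely, in a schedule $q$ the sets $D(b)=\{a\mid a<_qb\}$ form a chain. Add to $q$
the pairs $(b,a)$ with $a\notin D(b)$. A cycle would use added pairs $(b_j,a_j)$ with
$a_j<_qb_{j+1}$, indexed cyclically. Then $D(b_j)\subsetneq D(b_{j+1})$ for all $j$,
which is absurd. So there is a linear extension, and numbering its maximal runs of
constant polarity gives $\ell$.
\end{proof}

Let $q^*$ be the augmentation of $A^\perp$ generated by the pairs $(b,a)$ with
$\ell(b)<\ell(a)$. For any augmentation $p$ of $A$ on the same configuration,
\begin{equation}\label{eq:dual}
p\text{ is compatible with }q^*\iff p\subseteq q\,.
\end{equation}
Indeed, if $p\subseteq q$ then $\ell$ rules out cycles as above. Otherwise some $(a,b)$
lies in $R(p)\setminus R(q)$, and then $a<_pb<_{q^*}a$.

An interaction may be scheduled in many ways. To count it once, we ask each player to
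move as early as possible. Let $p$ and $r$ be augmentations on $x$ of $A$ and $A^\perp$
respectively, and read polarities in $A$. A schedule with level function $\ell$ is
\emph{eager for $p$}, respectively \emph{eager for $r$}, if
\begin{align}
\ell(b)&=1+\max\bigl(\{0\}\cup\{\ell(a)\mid a<_pb\}\bigr)&&\text{for all positive }b,
\label{eq:e1}\\
\ell(a)&=1+\max\bigl(\{-1\}\cup\{\ell(b)\mid b<_ra\}\bigr)&&\text{for all negative }a.
\label{eq:e2}
\end{align}
If $q$ is eager for $p$ then $p\subseteq q$. If it is eager for $r$ then
$r\subseteq q^*$, so $q$ is compatible with $r$.

\begin{lemma}\label{lem:eager}
If $p$ and $r$ are compatible, exactly one schedule is eager for both. Otherwise, none
is.
\end{lemma}
\begin{proof}
If $q$ is eager for both, then $p$ and $r$ are compatible by \eqref{eq:dual}. If they
are compatible, \eqref{eq:e1} and \eqref{eq:e2} define a unique function $\ell$ by
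well-founded recursion. It has the required parities, and an event of level $j\geq2$ has
a predecessor of level $j-1$. Suppose $e<_Ae'$. If their polarities differ, then
$\ell(e)<\ell(e')$ by the equation for $e'$. If they agree, the maximum for $e'$ is over
a larger set than for $e$. So $\ell$ is a level function.
\end{proof}

\section{Quantitative collapse}\label{sec:collapse}

Throughout this section, games and strategies are arbitrary unless stated otherwise.

\subsection{A functor on augmentations}

Let $\mathcal{W}_\sigma$ be the groupoid of pairs $(p,s)$, where $s\in\pconf{S}$ and $p$
is an augmentation of $A$ on $s_A$ compatible with $s$. Its morphisms to $(p',s')$ are
the $\varphi:s\cong_Ss'$ with $\varphi_Ap=p'$. Let $\mathcal{W}_\sigma(\pp,\qq)$ be the
part where $p\in\pp$ and $s\cdot p\in\qq$.

\begin{definition}
For $\pp\in\Aug(A)$ and $\qq\in\Aug(B)$, we set
\[
\NN(\sigma)_{\pp,\qq}=\overline{m}(\pp)\,m(\qq)\,\mass(\mathcal{W}_\sigma(\pp,\qq))\,.
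\]
\end{definition}

Fix $p\in\pp$, on a configuration $x$. Each element of $\pp$ is $\theta p$ for exactly
$|\Sy(p)|$ symmetries $\theta$. So Lemma~\ref{lem:mass}(1) gives the explicit form
\begin{equation}\label{eq:explicit}
\NN(\sigma)_{\pp,\qq}=\frac{m(\qq)}{m(\pp)}\sum_{[s]}
\frac{|\{\theta:x\cong_As_A\mid\theta p\text{ compatible with }s,\ s\cdot\theta p\in\qq\}|}
{|\Aut(s)|}\,,
\end{equation}
where $[s]$ ranges over the components of $\pconf{S}$. To compare with $\coll\sigma$, we
use the numbers
\[
\lambda_\x=m(\x)/|\Sy_-(\x)|\,,\qquad\rho_\qq=i_+(\x)/m(\qq)\quad\text{for }\qq\in\Aug(\x)\,.
\]
By Lemma~\ref{lem:compare} these are positive integers, and $\lambda_\x=1$ if
$\rep{\x}$ is canonical.

\begin{theorem}\label{th:N}
$\NN$ is a functor from tcgs and strategies, up to weak isomorphism, to $\Nb$-weighted
relations. In particular, for all $\sigma:A\to B$ and $\tau:B\to C$,
\begin{equation}\label{eq:N}
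\NN(\tau\odot\sigma)_{\pp,\rr}=\sum_{\qq\in\Aug(B)}\NN(\sigma)_{\pp,\qq}\cdot\NN(\tau)_{\qq,\rr}\,.
\end{equation}
It determines the number of positive witnesses, by
\begin{equation}\label{eq:recover}
(\coll\sigma)_{\x_A,\x_B}=\lambda_{\x_A}\sum_{\qq\in\Aug(\x_B)}\NN(\sigma)_{\x_A,\qq}\,\rho_\qq\,.
\end{equation}
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:div} with $q=s\cdot p$, each component of
$\mathcal{W}_\sigma(\pp,\qq)$ contributes a positive integer. So the coefficients are in
$\Nb$. A weak isomorphism induces an isomorphism between the groupoids
$\mathcal{W}(\pp,\qq)$, where $p$ is transported along the accompanying symmetry of $A$.

\emph{Identities.} Take a configuration $x\parallel x$ of copycat, with an augmentation
$p$ on the left copy. Each generator of the joint order either projects to a pair of
$p$, or is the unique link between the two copies of an event. So there is no cycle, and
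the order induced on the right copy is contained in $p$. Conversely if $a<_pb$, then
$a_{\mathrm{right}}<a_{\mathrm{left}}<b_{\mathrm{left}}<b_{\mathrm{right}}$. The induced
order is therefore $p$. Hence $\mathcal{W}(\pp,\qq)$ is empty for $\pp\neq\qq$, and has
mass $1/|\Sy(p)|$ for $\pp=\qq$. This gives the identity matrix.

\emph{Composition.} Let $\mathcal{B}$ be the groupoid of augmentations of $B$. Map
$\mathcal{W}_\sigma$ to it by $(p,s)\mapsto s\cdot p$, and $\mathcal{W}_\tau$ by
$(q,t)\mapsto q$. In an object of $\mathcal{W}_\sigma\times_{\mathcal{B}}\mathcal{W}_\tau$
the augmentation $q=\theta(s\cdot p)$ is redundant. So by Lemma~\ref{lem:glue}, these
objects are the tuples $(p,s,\theta,t)$ such that ${<_p}\cup{<_s}\cup{<_t}$, glued along
$\theta$, is acyclic. For $\theta=\id$, the same lemma shows that this holds iff
$t\odot s$ is defined and compatible with $p$, and that then
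\[
(t\odot s)\cdot p=t\cdot(s\cdot p)\,.
\]
Thus $\mathcal{W}_{\tau\odot\sigma}$ is the full subgroupoid where $\theta=\id$. It meets
every component by Lemma~\ref{lem:sync}. By Lemma~\ref{lem:mass}(2),
\[
\mass(\mathcal{W}_{\tau\odot\sigma}(\pp,\rr))=\sum_{\qq}m(\qq)\,\overline{m}(\qq)\,
\mass(\mathcal{W}_\sigma(\pp,\qq))\,\mass(\mathcal{W}_\tau(\qq,\rr))\,.
\]
Multiplying by $\overline{m}(\pp)\,m(\rr)$ gives \eqref{eq:N}.

\emph{Witnesses.} Let $\mathcal{X}$ be the part of $\pconf{S}$ over $(\x_A,\x_B)$. Every
$s$ is compatible with the order of the game, so the groupoids
$\mathcal{W}_\sigma(\x_A,\qq)$ for $\qq\in\Aug(\x_B)$ partition $\mathcal{X}$. The right
hand side of \eqref{eq:recover} is thus
$\lambda_{\x_A}\overline{m}(\x_A)\,i_+(\x_B)\,\mass(\mathcal{X})$. Since
$\lambda_{\x_A}\overline{m}(\x_A)=i_-(\x_A)$, Lemma~\ref{lem:wit} concludes.
\end{proof}

The theorem of \cite{count} is the case where $\tau$ cannot distinguish between the
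augmentations produced by $\sigma$. Recall that $\sigma$ and $\tau$ \emph{do not
deadlock} if any $s$ and $t$ are compatible along any $\theta:s_B\cong_Bt_B$.

\begin{corollary}
If $\sigma$ and $\tau$ do not deadlock, then on arbitrary tcgs
\[
(\coll(\tau\odot\sigma))_{\x_A,\x_C}=\sum_{\x_B}
\frac{|\Sy_-(\x_B)|\,|\Sy_+(\x_B)|}{|\Sy(\x_B)|}\,
(\coll\sigma)_{\x_A,\x_B}\,(\coll\tau)_{\x_B,\x_C}\,.
\]
With canonical representatives in $B$, this is \eqref{eq:old}.
\end{corollary}
\begin{proof}
Take $\qq\in\Aug(\x_B)$ with $\NN(\sigma)_{\x_A,\qq}\neq0$. It is the class of some
$s|_B$, so the compatibility condition in \eqref{eq:explicit} for $\NN(\tau)_{\qq,\rr}$
always holds. With Lemma~\ref{lem:wit}, we get
\[
\sum_{\rr\in\Aug(\x_C)}\NN(\tau)_{\qq,\rr}\,\rho_\rr
=\frac{|\Sy_-(\x_B)|}{m(\qq)}\,(\coll\tau)_{\x_B,\x_C}
=\rho_\qq\,\frac{|\Sy_-(\x_B)|}{i_+(\x_B)}\,(\coll\tau)_{\x_B,\x_C}\,.
\]
Multiply by $\lambda_{\x_A}\NN(\sigma)_{\x_A,\qq}$, sum over $\qq$, and apply
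\eqref{eq:N} and \eqref{eq:recover}.
\end{proof}

\subsection{Summing over schedules}

To compute only the left hand side of \eqref{eq:old}, schedules suffice. For
$\qq\in\Sch(B)$, let $\mathcal{E}_\sigma(\x_A,\qq)$ be the groupoid of pairs $(s,q)$
where $s\in\pconf{S}$, $s_A\in\x_A$, and $q\in\qq$ is a schedule on $s_B$ eager for
$s|_B$. Likewise $\mathcal{E}_\tau(\qq,\x_C)$ consists of the pairs $(q,t)$ where
$t\in\pconf{T}$, $t_C\in\x_C$, and $q\in\qq$ is eager for $t|_B$. We set
\begin{align*}
(\coll^{\rhd}\sigma)_{\x_A,\qq}&=i_-(\x_A)\,m(\qq)\,\mass(\mathcal{E}_\sigma(\x_A,\qq))\,,\\
(\coll^{\lhd}\tau)_{\qq,\x_C}&=\overline{m}(\qq)\,i_+(\x_C)\,\mass(\mathcal{E}_\tau(\qq,\x_C))\,.
\end{align*}

\begin{theorem}\label{th:sched}
For all $\sigma:A\to B$ and $\tau:B\to C$, these coefficients are in $\Nb$ and
\[
(\coll(\tau\odot\sigma))_{\x_A,\x_C}=\sum_{\qq\in\Sch(B)}
(\coll^{\rhd}\sigma)_{\x_A,\qq}\cdot(\coll^{\lhd}\tau)_{\qq,\x_C}\,.
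\]
More precisely, the terms with $\qq\in\Sch(\x_B)$ add up to $|\wint^+(\x_A,\x_B,\x_C)|$.
\end{theorem}
\begin{proof}
For $(s,q)$ as above we have $q\supseteq s|_B$. Proposition~\ref{prop:div}, with $p$ the
order of the game, shows that $|\Aut(s,q)|$ divides $\overline{m}(\x_A)\,m(\qq)$. For
$(q,t)$ as above, $q$ is compatible with $t$, and $|\Aut(q,t)|$ divides
$\overline{m}(\qq)\,m(t\cdot q)$. By Lemma~\ref{lem:compare}, $\overline{m}(\x_A)$
divides $i_-(\x_A)$ and $m(t\cdot q)$ divides $i_+(\x_C)$. So every component contributes
an integer.

Consider the groupoid of tuples $(s,q,\theta,t)$ over $(\x_A,\x_B,\x_C)$, with $q$ eager
for $s|_B$ and $\theta q$ eager for $t|_B$. By Lemma~\ref{lem:mass}(2), its mass is
\[
\sum_{\qq\in\Sch(\x_B)}m(\qq)\,\overline{m}(\qq)\,
\mass(\mathcal{E}_\sigma(\x_A,\qq))\,\mass(\mathcal{E}_\tau(\qq,\x_C))\,.
\]
By Lemma~\ref{lem:eager}, forgetting $q$ is an isomorphism with
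$\mathcal{I}(\x_A,\x_B,\x_C)$. We conclude by \eqref{eq:int}.
\end{proof}

\subsection{A signed functor on schedules}

Theorem~\ref{th:sched} treats $\sigma$ and $\tau$ differently. To get a functor on
schedules, we expand each augmentation as a signed combination of schedules. Given a
crossing $(a,b,a',b')$ of $p$, write $p_1$, $p_2$ and $p_{12}$ for the transitive
closures of $p$ with $(a,b')$ added, with $(a',b)$ added, and with both added.

\begin{lemma}\label{lem:four}
These are augmentations. Moreover let $R$ be any relation, possibly on a larger set, and
let $f(p)$ be $1$ if $p$ is compatible with $R$ and $0$ otherwise. Then
\begin{equation}\label{eq:four}
f(p)+f(p_{12})=f(p_1)+f(p_2)\,.
\end{equation}
\end{lemma}
\begin{proof}
If $f(p)=0$, all terms vanish. Otherwise let $<$ be the order generated by $p\cup R$.
Adding $(a,b')$ creates a cycle iff $b'<a$, and adding $(a',b)$ creates one iff $b<a'$.
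These cannot both hold, as $b'<a<b<a'<b'$ would follow. Adding both pairs creates a cycle
iff one of them holds, since a simple cycle through both would need $b'<a'$. This proves
\eqref{eq:four}. For $R=\emptyset$ neither holds, as $b'<_pa$ gives $a'<_pb$, and
$b<_pa'$ gives $a<_pb'$. So $p_1,p_2,p_{12}$ are acyclic.
\end{proof}

Call a rational column vector $v$ indexed by $\Aug(A)$ \emph{modular} if
$f(p)=m(p)\,v_\pp$ satisfies \eqref{eq:four} at every crossing, where $\pp$ is the class
of $p$. Define a matrix $\zeta_A$ indexed by $\Aug(A)\times\Sch(A)$ as follows. For
$p\in\pp$ on $x$,
\[
(\zeta_A)_{\pp,\qq}=\frac{m(\qq)}{m(\pp)}\,
|\{q\in\qq\mid q\text{ is on }x\text{ and }p\subseteq q\}|\,.
\]
Let $\iota_A$ be the matrix that selects the rows indexed by $\Sch(A)$. Both matrices are
block diagonal, with one finite block for each class $\x_A$.

\begin{lemma}\label{lem:pi}
The matrix $\pi_A=\zeta_A(\iota_A\zeta_A)^{-1}$ is defined and has integer entries. We
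have $\iota_A\pi_A=\id$, and $v=\pi_A\iota_Av$ for every modular $v$.
\end{lemma}
\begin{proof}
A thin $H\leq\Sy(p)$ acts on the set $Q$ counted in $(\zeta_A)_{\pp,\qq}$. The stabilizer
of $q\in Q$ is thin for $q$, because $p\subseteq q$. So its order divides $m(\qq)$, and
summing over orbits, $|H|$ divides $m(\qq)|Q|$. Hence so does $m(\pp)$, and $\zeta_A$ has
integer entries. When schedules are sorted by $|R(q)|$, each block of $\iota_A\zeta_A$ is
triangular with ones on the diagonal. It is therefore invertible over $\mathbb{Z}$.

By \eqref{eq:dual} and Lemma~\ref{lem:four}, the columns of $\zeta_A$ are modular, and so
are those of $\pi_A$. If $v$ is modular, then $v-\pi_A\iota_Av$ is modular and vanishes on
schedules. By \eqref{eq:four} and downward induction on $|R(p)|$, it vanishes everywhere.
\end{proof}

Signs are incompatible with infinite coefficients. Call $\sigma$ \emph{locally finite} if
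all coefficients of $\coll\sigma$ are finite. By Lemma~\ref{lem:wit}, this means that
$\pconf{S}$ has finitely many components over each $(\x_A,\x_B)$. The coefficients of
$\NN(\sigma)$ are then finite too, and we may set
\[
\ZZ(\sigma)=\iota_A\,\NN(\sigma)\,\pi_B\ \in\ \mathbb{Z}^{\Sch(A)\times\Sch(B)}\,.
\]

\begin{theorem}\label{th:Z}
$\ZZ$ sends copycat to the identity. If $\sigma$, $\tau$ and $\tau\odot\sigma$ are locally
finite, then
\[
\ZZ(\tau\odot\sigma)_{\pp,\rr}=\sum_{\x_B}\ \sum_{\qq\in\Sch(\x_B)}
\ZZ(\sigma)_{\pp,\qq}\cdot\ZZ(\tau)_{\qq,\rr}\,,
\]
where all but finitely many of the inner sums vanish. Moreover,
\[
(\coll\sigma)_{\x_A,\x_B}=\lambda_{\x_A}\sum_{\qq\in\Sch(\x_B)}
(\pi_A\ZZ(\sigma))_{\x_A,\qq}\,\rho_\qq\,.
\]
\end{theorem}
\begin{proof}
The first claim is $\iota_A\pi_A=\id$. Next, take $p\in\pp$ on $x$ and $\qq\in\Sch(B)$. By
\eqref{eq:explicit}, \eqref{eq:dual} and Lemma~\ref{lem:glue},
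\[
m(\pp)\,(\NN(\sigma)\zeta_B)_{\pp,\qq}=m(\qq)\sum_{[s]}
\frac{|\{(\theta,q)\mid\theta p\cup{<_s}\cup q^*\text{ is acyclic}\}|}{|\Aut(s)|}\,,
\]
where $\theta:x\cong_As_A$, and $q\in\qq$ is on $s_B$. As a function of $p$, this is a
finite linear combination of the functions in Lemma~\ref{lem:four}. So the columns of
$\NN(\sigma)\zeta_B$ are modular, hence also those of $\NN(\sigma)\pi_B$.
Lemma~\ref{lem:pi} gives
\begin{equation}\label{eq:inter}
\NN(\sigma)\,\pi_B=\pi_A\,\ZZ(\sigma)\,.
\end{equation}

Fix $\x_A$ and $\x_C$, and let a superscript $\x_B$ denote the block over $(\x_A,\x_B)$ or
$(\x_B,\x_C)$. By \eqref{eq:inter} for $\tau$,
\[
\ZZ(\sigma)^{\x_B}\ZZ(\tau)^{\x_B}=\iota_A\NN(\sigma)^{\x_B}\pi_B\ZZ(\tau)^{\x_B}
=\iota_A\NN(\sigma)^{\x_B}\NN(\tau)^{\x_B}\pi_C\,.
\]
The matrices $\NN(\sigma)^{\x_B}\NN(\tau)^{\x_B}$ have entries in $\mathbb{N}$. By
Theorem~\ref{th:N} they add up to a block of $\NN(\tau\odot\sigma)$, which is finite. So
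all but finitely many are zero, and the composition formula follows.

Finally, the vector equal to $\rho$ on $\Aug(\x_B)$ and to $0$ elsewhere is modular,
because $m(\qq)\rho_\qq$ is constant on $\Aug(\x_B)$. So it is fixed by $\pi_B\iota_B$, and
the last formula follows from \eqref{eq:recover} and \eqref{eq:inter}.
\end{proof}

Thus $\ZZ$ is a functor on any subcategory of locally finite strategies.

\section{Epilogue: how small can the web be?}\label{sec:epilogue}

\subsection{Schedules are necessary}

For a lower bound on an arbitrary tcg, we must realize a given augmentation by a thin
strategy. We do this by closing it freely under negative symmetries. A \emph{prefix} of
an augmentation $p$ is a $<_p$-down-closed set whose maximal events are positive.

\begin{lemma}\label{lem:free}
For each augmentation $p$ of a tcg $D$, there is a strategy $\langle p\rangle$ on $D$
with the following property. Up to symmetry, it has exactly one $+$-covered configuration
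for each prefix $z$ of $p$. This configuration has image $z$, order $p|_z$, and no
non-trivial endosymmetry.
\end{lemma}
\begin{proof}
A \emph{state} is a pair $(\theta,y)$, where $\theta:z\cong^-_Dz'$ has a prefix as domain
and $z'\subseteq^-y\in\conf{D}$. Equip $y$ with the order generated by $<_D$ and
$\theta(p|_z)$. No generator goes from $y\setminus z'$ to $z'$, so this is an
augmentation. Order states by componentwise inclusion. A prefix is the down-closure of its
positive events. It follows that $(\theta_0,y_0)\mapsto y_0$ is a bijection from the states
below $(\theta,y)$ to the down-closed subsets of $y$. Its inverse restricts $\theta$ to the
prefix generated by the preimages of the positive events of $y_0$. The order on $y_0$ is
the one induced from $y$.

As events of $\langle p\rangle$, take the states in which $y$ has a greatest element, and
map them to that element. They are ordered by inclusion, and a finite set of them is
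consistent if some state bounds it. The events below $(\theta,y)$ correspond to the
elements of $y$, and their union is $(\theta,y)$. So configurations correspond to states,
and have the orders above. This gives a courteous map of event structures.

For each state $(\theta,y)$ and each $\varphi:y\cong^-_Dy'$, declare $\varphi$ a symmetry
from $(\theta,y)$ to $(\varphi\theta,y')$. The groupoid, restriction and extension
properties are inherited from $\cong^-_D$. If $y\subseteq^-y_1$, then $(\theta,y_1)$ is the
only state above $(\theta,y)$ with image $y_1$. Negative extensions of negative symmetries
are negative, so receptivity holds for symmetries too. If $\varphi$ extends an identity by
positive events, it is both positive and negative, hence an identity. This is thinness.

Finally, $(\theta,y)$ is $+$-covered iff $y=z'$. In that case $\theta$ is the unique
symmetry to it from $(\id_z,z)$, and symmetries do not change $z$.
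\end{proof}

Let $p$ be an augmentation of $B$ on $x$. Add $\done$ above all its negative events and
apply the lemma, to get a locally finite strategy $\sigma_p:\done^\perp\to B$. Its classes
of $+$-covered configurations containing $\done$ are given by the $<_p$-down-closed
$z\subseteq^+x$. Dually, an augmentation $r$ of $B^\perp$ on $y$ gives
$\tau_r:B\to\done$. Its classes containing $\done$ are given by the $<_r$-down-closed
$z'\subseteq^-y$, with polarities read in $B$.

For a set $X$ of symmetry classes of $B$, and $\sigma:\done^\perp\to B$,
$\tau:B\to\done$, put
\[
\#_X(\sigma,\tau)=\sum_{\x\in X}|\wint^+(\{\done\},\x,\{\done\})|\,.
\]

\begin{theorem}\label{th:rank}
Let $B$ be any tcg and $X$ a finite set of its symmetry classes. Suppose that
\[
\#_X(\sigma,\tau)=\sum_{w\in W}\alpha(\sigma)_w\cdot\beta(\tau)_w
\]
for all locally finite $\sigma,\tau$, where $W$ is finite and $\alpha,\beta$ are arbitrary
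functions with coefficients in $\Rb$ or in a field of characteristic zero. Then
$|W|\geq\sum_{\x\in X}|\Sch(\x)|$.
\end{theorem}
\begin{proof}
Let $p$ on $x$ and $q$ on $y$ range over representatives of the schedules over $X$, and
set $M_{p,q}=\#_X(\sigma_p,\tau_{q^*})$. By \eqref{eq:int} and Lemma~\ref{lem:free},
$M_{p,q}$ is the number of symmetries $\theta:z\cong_Bz'$ over $X$, with $z,z'$ as above,
such that $\theta(p|_z)$ and $q^*|_{z'}$ are compatible.

Let $\delta(x)$ be the number of negative events of $x$ minus the number of positive ones.
If $M_{p,q}\neq0$, then $\delta(x)\leq\delta(z)=\delta(z')\leq\delta(y)$. If
$\delta(x)=\delta(y)$ then $z=x$ and $z'=y$, so $\theta p\subseteq q$ by \eqref{eq:dual}.
In that case $|R(p)|\leq|R(q)|$, with equality only if $p=q$. Moreover
$M_{q,q}=|\Sy(q)|$. So $M$ is triangular with non-zero diagonal when schedules are sorted
lexicographically by $(\delta,|R|)$. It has full rank, and it factors through $W$. Over
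$\Rb$, an infinite entry in this factorization is only ever multiplied by $0$, and may be
replaced with $0$.
\end{proof}

Theorem~\ref{th:sched} attains this bound for every $B$ and $X$. If $B$ has finitely many
classes and $X$ contains them all, then $\#_X(\sigma,\tau)=\#(\tau\odot\sigma)$. The bound
then applies to the web of any functor to finite matrices from which $\#$ is recovered
linearly, and $\ZZ$ attains it.

\subsection{Signs are necessary}

One might still hope for a functor on schedules with non-negative coefficients. We show
that such functors need far more points. Let $F$ assign a set $W(A)$ to each game and an
$\Rb$-weighted relation to each isomorphism class of strategies, with
$F(\tau\odot\sigma)=F(\sigma)F(\tau)$ as a product of matrices. Say that $F$ \emph{counts
witnesses} if there are a row $u$ and a column $v$ over $\Rb$ with
\[
u\,F(\nu)\,v=\#\nu\qquad\text{for all }\nu:\done^\perp\to\done\,.
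\]
The functor $\NN$ has this property by \eqref{eq:recover}.

Let $K_n$ be the game with $n$ negative and $n$ positive moves, and no causality, conflict
or non-trivial symmetry. It has at most $2^{n^2+2n}$ augmentations. It has at most
$3\,(2n)!$ schedules, since each is determined by a sequence of distinct moves.

\begin{theorem}\label{th:pos}
If $F$ counts witnesses, then $|W(K_n)|\geq2^{(1-o(1))n^2}$. If moreover $F$, $u$ and $v$
have coefficients in $\Nb$, then $|W(K_n)|\geq2^{n(n-1)}$ for all $n\geq2$.
\end{theorem}
\begin{proof}
Every strategy in this proof is an augmentation on the set of all moves of a finite game
without conflict or symmetry, mapped to the game by the identity. When two of these are
compatible, they compose by taking the transitive closure and hiding.

\emph{Step 1: a dichotomy.} Let $J$ be the game with four moves and the order
$\ominus_1<\oplus_2$, $\oplus_1<\ominus_2$. Let $p^0$ and $r^0$ be this order, as
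augmentations of $J$ and $J^\perp$. Let $p^1$ add $\ominus_1<\oplus_1$, and let $r^1$ add
$\oplus_1<\ominus_1$. Put $\alpha_k=uF(\sigma_{p^k})$ and $\beta_l=F(\tau_{r^l})v$. As in
Example~\ref{ex:dead}, $\alpha_k\beta_l=1$, except that $\alpha_1\beta_1=0$.

The supports of $\alpha_1$ and $\beta_1$ are therefore disjoint. So in the sum
$\alpha_0\beta_0=1$, the terms outside one of these supports total at least $1/2$. The two
cases are exchanged by reading each strategy $A\to B$ as a strategy $B^\perp\to A^\perp$
and transposing; note that $J$ and $K_n$ are self-dual up to renaming. We may thus assume
\[
\varepsilon:=\alpha_0\beta'\geq1/2\,,\qquad\alpha_1\beta'=0\,,
\]
where $\beta'$ is $\beta_0$ with the entries on the support of $\alpha_1$ set to zero. Over
$\Nb$, we have $\varepsilon=1$.

\emph{Step 2: testing rectangles.} Let $a_0$ be a negative move of $K_n$, $X$ the set of
the other negative moves, and $Y$ the set of positive moves. Each $P\subseteq X\times Y$ is
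an augmentation on all of $K_n$, so gives $\sigma_P:\done^\perp\to K_n$. For non-empty
$U\subseteq X$ and $V\subseteq Y$, define $\gamma_{U,V}:K_n\to J$ by adding to the order of
the game the links
\[
\ominus_1<U\,,\qquad V<\oplus_1\,,\qquad\ominus_2<a_0\,,\qquad Y<a_0\,,\qquad Y<\oplus_2\,.
\]
These links, and those of $\sigma_P$ and $\tau_{r^0}$, all go forward in the list
$\ominus_1,X,Y,\oplus_1,\ominus_2,a_0,\oplus_2,\done$. So there is no cycle. Computing the
induced orders, we find:
\begin{itemize}
\item $\gamma_{U,V}\odot\sigma_P$ is $\sigma_{p^1}$ if $P$ meets $U\times V$, and is
$\sigma_{p^0}$ otherwise;
\item $\tau_{r^0}\odot\gamma_{U,V}$ has only the links $Y<a_0$ and $Y<\done$, whatever $U$
and $V$.
\end{itemize}
Hence $\beta=F(\gamma_{U,V})\beta_0$ is independent of $U,V$. Put $\alpha_P=uF(\sigma_P)$.
As $\alpha_P\beta=1$, the formula $\mu_P(w)=\alpha_P(w)\beta(w)$ defines a probability
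distribution on $W(K_n)$. The column $g_{U,V}=F(\gamma_{U,V})\beta'$ is bounded by $\beta$.
Moreover $\alpha_Pg_{U,V}$ is $0$ if $P$ meets $U\times V$, and is $\varepsilon$ otherwise.

For $w\in W(K_n)$, let $D(w)$ be the union of the rectangles $U\times V$ with
$g_{U,V}(w)>0$. Writing $E=(X\times Y)\setminus P$, we have shown that
\begin{equation}\label{eq:rect}
\begin{gathered}
D(w)\subseteq E\quad\text{whenever }\mu_P(w)>0\,,\\
\mu_P\{w\mid U\times V\subseteq D(w)\}\geq\varepsilon\quad\text{whenever }U\times V\subseteq E\,.
\end{gathered}
\end{equation}
Let $N=n(n-1)$. If $\varepsilon=1$, then $D(w)=E$ on the support of $\mu_P$. So $D$ takes
all $2^N$ possible values, which proves the second claim.

\emph{Step 3: real coefficients.} We show that most sets $E$ are close to some $D(w)$. Fix
$k\geq2$ and $\eta=2^{-k^2}/(8k^2)$. Call $E$ \emph{regular} if
\[
\bigl|\,|E\cap(U\times V)|-\tfrac12|U||V|\,\bigr|\leq\eta N
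\qquad\text{for all }U\subseteq X,\ V\subseteq Y\,.
\]
By Hoeffding's inequality, the proportion of irregular $E$ is at most
$2\cdot4^ne^{-2\eta^2N}$. This is below $1/2$ for large $n$.

Choose $a_1,\dots,a_k\in X$ and $b_1,\dots,b_k\in Y$ independently and uniformly. For
$G\subseteq X\times Y$, let $c(G)$ be the expectation of $\prod_{i,j}1_G(a_i,b_j)$. Let $E$
be regular. Averaging \eqref{eq:rect} gives a point $w$ such that $D=D(w)$ satisfies
$D\subseteq E$ and $c(D)\geq c(E)/2$.

We now use the argument of the counting lemma for dense graphs \cite{LS}. Take a product
with one factor for each $(i,j)$, a function of $(a_i,b_j)$ with values in $[0,1]$.
Replacing one factor $1_E(a_i,b_j)$ with $1/2$ changes the expectation by at most $\eta$.
Indeed, once the other variables are fixed, the remaining factors have the form
$f(a_i)g(b_j)$ with $f,g$ valued in $[0,1]$, which is a convex combination of indicators of
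rectangles. Replacing all factors gives a lower bound on $c(E)$. For $c(D)$, bound $1_D$ by
$1_E$ in the factors with $i\neq j$, and replace those. With $d=|D|/N$, we obtain
\[
c(E)\geq\tfrac78\,2^{-k^2}\,,\qquad c(D)\leq\bigl((2d)^k+\tfrac18\bigr)\,2^{-k^2}\,.
\]
So $(2d)^k\geq1/4$, and $d\geq\frac12-\frac{\ln2}{k}$. Since
$|E|\leq(\frac12+\eta)N$, this gives $|E\setminus D|\leq N/k$.

A given $w$ thus serves at most $2^{h(1/k)N}$ regular sets $E$, where $h$ is the binary
entropy. Hence $|W(K_n)|\geq2^{(1-h(1/k))N-1}$ for large $n$. As $k$ is arbitrary, the first
claim follows.
\end{proof}

So the exponent of $\NN$ on these games is asymptotically optimal among all non-negative
functors that count witnesses. We do not determine the exact minimal size of such a functor
on each game, as Theorem~\ref{th:rank} does for composition formulas and signed functors.

Finally, no functor to $\Rb$-weighted relations that counts witnesses is strong symmetric
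monoidal. Thin concurrent games are compact closed \cite{cg2}, and the only strategy from
the empty game to itself is the identity. A strong symmetric monoidal functor preserves
traces, and the trace of the identity matrix on $W$ is $|W|$. All its webs would therefore
be singletons, which Example~\ref{ex:dead} excludes.

\end{document}
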